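\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\A}{\mathrm A}
\newcommand{\C}{\mathrm C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Complex}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\textup{d}}
\newcommand{\im}{\textup{i}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bk}{\mathbf k}
\newcommand{\la}{\lambda}
\newcommand{\spc}{\mathrm{sp}}

\begin{document}

\title[Elliptic inversion formulas]
{The (C,A) inversion formula and the optimal range for
elliptic integral transforms on root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the (C,A) inversion formula for elliptic hypergeometric integral
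operators conjectured by Spiridonov and Warnaar. We extend it, and their
(A,A) and (A,C) formulas, to the largest possible range of the parameter,
with no auxiliary condition on the argument. All three formulas follow from
the fact that the operators are bijections between spaces of holomorphic
functions. A Plancherel theorem is obtained as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many integral transforms of classical analysis come in one-parameter families
in which inversion amounts to a reflection of the parameter. A basic example
is given by the Poisson kernel of SU$(2)$,
\begin{equation*}
\sum_{k=0}^{\infty}t^k\chi_k(x)\chi_k(z)
=\frac{1-t^2}{(1-txz)(1-tx/z)(1-tz/x)(1-t/xz)},
\end{equation*}
where $\chi_k(z)=(z^{k+1}-z^{-k-1})/(z-z^{-1})$. The corresponding operator
multiplies $\chi_k$ by $t^k$, and is inverted by $t\to 1/t$. In the
$q$-analogue the characters become continuous $q$-Hermite polynomials, and the
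same argument applies.

At the elliptic level there are two bases $p$ and $q$, and no such simple
diagonalization is available. Its place is taken by Spiridonov's elliptic beta
integral \cite{S01}, which underlies the integral Bailey transform of
\cite{S04}. Spiridonov and Warnaar \cite{SW} inverted this transform and
generalized it to the root systems A$_n$ and C$_n$. Assuming
\begin{equation}\label{old}
\max\{\abs{p},\abs{q}\}<\abs{t}^{n+1}<1,
\end{equation}
they obtained inversion formulas for the pairs (A,A) and (A,C), with an
auxiliary condition on the argument which they expected to be unnecessary.
They conjectured a third formula, for the pair (C,A). These are Theorems~5.1
and~5.2 and Conjecture~5.1 in the arXiv version of \cite{SW}, whose numbering
we use.

The transforms have since been applied to the Yang--Baxter equation
\cite{DS} and to quiver gauge theories \cite{BS}. Inversion relations of this
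kind describe chiral symmetry breaking \cite{SV}, and the two mixed formulas
are the basis of the duality walls between symplectic and unitary gauge
theories of Gaiotto and Kim \cite{GK}. For the related multidimensional matrix
inversions see \cite{RS}. We know of no proof of the conjecture for $n\geq 2$,
and of no inversion theorem for the function classes of \cite{SW} beyond the
range \eqref{old}.

The results of this paper are as follows. First, we prove the conjecture.
Second, we remove the auxiliary condition and replace \eqref{old} by
\begin{equation*}
\abs{pq}<\abs{t}^{n+1}<1 \quad\text{for (A,A) and (A,C)},\qquad
\abs{pq}<\abs{t}^{2}<1 \quad\text{for (C,A)}.
\end{equation*}
Third, we identify the images of the transforms in these ranges, and show that
the transforms are unitary for $\abs{t}=1$ when $p,q$ are real or complex
conjugate. Finally, we prove that the new ranges are optimal: each formula
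fails for every smaller value of $\abs{t}$. What survives there, apart from a
discrete set of values of $\abs{t}$, is the inversion in the opposite order.

Several of our tools are adapted from earlier work. That inversion is a limit
of the star--triangle relation was observed for $n=1$ by Derkachov and
Spiridonov \cite{DS}, and the A$_n$ star--triangle relation is written out in
\cite{BS}. The cancellation of pinch singularities by zeros of the measure is
an idea of Rains \cite{R10}. Expansions in a base are used in
\cite[Section~6]{SW} and, systematically, in \cite{R18}. The new ingredients
are a finite formula for the analytically continued A$_n$ integrals, and the
observation that a character identity at $p=q=0$ turns a one-sided inverse
into a two-sided one.

\section{Notation and preliminaries}

We fix $n\geq 1$ and put $N=n+1$. The bases satisfy $\abs{p},\abs{q}<1$ and
may vanish. The letters $\mu,\nu$ stand for non-negative integers. Let
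\begin{equation*}
(z;p)_\infty=\prod_{\mu}(1-zp^\mu),\qquad
(z;p,q)_\infty=\prod_{\mu,\nu}(1-zp^\mu q^\nu),
\end{equation*}
and $\theta(z;p)=(z;p)_\infty(p/z;p)_\infty$. The elliptic gamma function
\cite{Ru97} is
\begin{equation*}
\Gamma(z)=\frac{(pq/z;p,q)_\infty}{(z;p,q)_\infty}.
\end{equation*}
Several arguments denote a product, and $\Gamma(az^\pm)=\Gamma(az,a/z)$.
The function $\Gamma(z)$ is holomorphic for $0<\abs{z}<1$, and $1/\Gamma(z)$
is holomorphic for $\abs{z}>\abs{pq}$. We need the standard relations
\begin{gather}
\Gamma(z,pq/z)=1,\qquad
\frac{1}{\Gamma(z^\pm)}=\theta(z;p)\theta(1/z;q),\label{refl}\\
\lim_{z\to1}(1-z)\Gamma(z)=\frac{1}{(p;p)_\infty(q;q)_\infty}.\label{res}
\end{gather}
From $\Gamma(pz)=\theta(z;q)\Gamma(z)$ and
$\theta(qz;q)=-z^{-1}\theta(z;q)$ we also have
\begin{equation}\label{four}
\Gamma(pqz,z)=-z^{-1}\Gamma(pz,qz).
\end{equation}

For $r>1$ define the domains
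\begin{align*}
\D_r^\A&=\{z\in\Complex^N:\ z_1\cdots z_N=1,\ \abs{z_j}<r\text{ for all }j\},\\
\D_r^\C&=\{z\in\Complex^n:\ 1/r<\abs{z_j}<r\text{ for all }j\}.
\end{align*}
For $X\in\{\A,\C\}$ let $\T^X\subset\D_r^X$ be the $n$-torus on which all
$\abs{z_j}=1$. A function is called invariant if it is unchanged by
permutations of the $z_j$ and, in type C, by the inversions $z_j\to1/z_j$.
The space of invariant holomorphic functions on $\D_r^X$ is denoted by
$H_r^X$. Finally, put
\begin{equation*}
h_\A=N,\qquad h_\C=2,\qquad R_X=\abs{pq}^{-1/h_X},
\end{equation*}
with $R_X=\infty$ if $pq=0$. Note that $1<R_\A\leq R_\C$.

\section{Elliptic beta integrals}

Let $\dd^*z=\prod_{j=1}^n\dd z_j/(2\pi\im z_j)$ and
$\dd\omega^X(z)=\Delta^X(z)\,\dd^*z$, where
\begin{align*}
\Delta^\A(z)&=\frac{(p;p)_\infty^n(q;q)_\infty^n}{N!}
\prod_{1\leq i<j\leq N}\frac{1}{\Gamma(z_i/z_j,z_j/z_i)},\\
\Delta^\C(z)&=\frac{(p;p)_\infty^n(q;q)_\infty^n}{2^nn!}
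\prod_{j=1}^n\frac{1}{\Gamma(z_j^{\pm2})}
\prod_{1\leq i<j\leq n}\frac{1}{\Gamma(z_i^\pm z_j^\pm)}.
\end{align*}
By \eqref{refl} both densities are holomorphic for nonzero $z_j$. They vanish
when $z_i/z_j\in p^\Z\cup q^\Z$ for some $i\neq j$. The density $\Delta^\C$
also vanishes when $z_iz_j\in p^\Z\cup q^\Z$, where now $i=j$ is allowed.

We use the two type I elliptic beta integrals. In both, all parameters are
nonzero and of modulus less than one. If $S=s_1\cdots s_{n+2}$ and
$T=t_1\cdots t_{n+2}$ satisfy $ST=pq$, then
\begin{equation}\label{Abeta}
\int_{\T^\A}\prod_{i=1}^{n+2}\prod_{j=1}^N\Gamma(s_iz_j,t_i/z_j)\,\dd\omega^\A(z)
=\prod_{i=1}^{n+2}\Gamma(S/s_i,T/t_i)\prod_{i,j=1}^{n+2}\Gamma(s_it_j).
\end{equation}
If $t_1\cdots t_{2n+4}=pq$, then
\begin{equation}\label{Cbeta}
\int_{\T^\C}\prod_{i=1}^{2n+4}\prod_{j=1}^n\Gamma(t_iz_j^\pm)\,\dd\omega^\C(z)
=\prod_{1\leq i<j\leq 2n+4}\Gamma(t_it_j).
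\end{equation}
These were proposed in \cite{S03} and \cite{vDS}, respectively, and proved in
\cite{R10} and \cite{S07}.

\section{Inversion formulas. I. The optimal range}

\subsection{Motivation}

For $0<\abs{y_i}<1$ let
\begin{align*}
I^\A[\phi](y_1,\dots,y_m)&=\int_{\T^\A}\phi(z)
\prod_{i=1}^m\prod_{j=1}^N\Gamma(y_i/z_j)\,\dd\omega^\A(z),\\
I^\C[\phi](y_1,\dots,y_N)&=\int_{\T^\C}\phi(z)
\prod_{i=1}^N\prod_{j=1}^n\Gamma(y_iz_j^\pm)\,\dd\omega^\C(z).
\end{align*}
Put
\begin{equation*}
\gamma_t(z)=\prod_{1\leq i<j\leq N}\Gamma(t^2z_iz_j),\qquad
\Theta_t(z)=\frac{1}{\gamma_t(z^{-1})\gamma_{1/t}(z)}.
\end{equation*}
By \eqref{refl}, $\Theta_t$ is a product of theta functions. Write $tw^\pm$
for the list of the $2n$ numbers $tw_i$ and $t/w_i$. The three transforms of
\cite{SW} are
\begin{equation*}
M_tf(x)=\frac{I^\A[f](tx)}{\Gamma(t^N)},\qquad
\cP_tf(x)=I^\C[f](tx),\qquad
\cQ_tf(w)=I^\A[\Theta_tf](tw^\pm),
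\end{equation*}
where $x$ is a variable of type A and $w$ is of type C. It is useful to
renormalize the last two by setting
\begin{equation*}
P_tf=\cP_tf/\gamma_t,\qquad
Q_tf(w)=I^\A\bigl[f(z)/\gamma_t(z^{-1})\bigr](tw^\pm),
\end{equation*}
so that $\cQ_tf=Q_t(f/\gamma_{1/t})$.

This normalization is suggested by the case $p=q=0$. Then $\Gamma(z)=1/(1-z)$,
and $\omega^\A$ and $\omega^\C$ are the Weyl measures of SU$(N)$ and Sp$(2n)$.
The irreducible characters $s_\la$ and $\spc_\la$ of these two groups are both
labelled by the partitions $\la$ with at most $n$ parts.

\begin{lemma}\label{lemzero}
For $p=q=0$ and $0<\abs{t}<1$ we have $P_t\,\spc_\la=t^{\abs{\la}}s_\la$, and
$P_t$ is injective on continuous invariant functions on $\T^\C$.
\end{lemma}

\begin{proof}
We use the symplectic Cauchy identity of Weyl and Littlewood in the form
\begin{equation}\label{Littlewood}
\frac{\prod_{1\leq i<j\leq N}(1-y_iy_j)}
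{\prod_{i=1}^n\prod_{j=1}^N(1-y_jw_i)(1-y_j/w_i)}
=\sum_\la s_\la(y)\,\spc_\la(w),\qquad \abs{y_j}<1,\ w\in\T^\C.
\end{equation}
Since we need $n+1$ variables $y_j$, we recall the proof. Let
$\xi_i=w_i+1/w_i$, and take the $N\times N$ matrix with entries
\begin{equation*}
\frac{1}{y_j+1/y_j-\xi_i}=\sum_{k\geq1}\chi_{k-1}(w_i)y_j^k
\end{equation*}
in the rows $i\leq n$, and a last row of ones. Divide its determinant by
$\prod_{i<j}(y_i-y_j)\prod_{i<j}(\xi_i-\xi_j)$. Cauchy's determinant, with one
$\xi$ sent to infinity, gives the left side of \eqref{Littlewood} up to a
sign. The Cauchy--Binet and Weyl character formulas give the right side. The
sign is fixed by $y=0$.

The kernel of $P_t$ is \eqref{Littlewood} at $y=tx$. Hence
$P_tf=\sum_\la t^{\abs{\la}}\bigl(\int f\,\spc_\la\,\dd\omega^\C\bigr)s_\la$.
Both claims follow from the orthonormality and completeness of characters.
\end{proof}

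In the same way $M_ts_\la=t^{\abs{\la}}s_\la$ and
$Q_ts_\la=t^{\abs{\la}}\spc_\la$ at $p=q=0$. One therefore expects each of
$M_t,P_t,Q_t$ to change the radius of holomorphy from $r$ to $r/\abs{t}$, and
to be inverted by $t\to1/t$.

\subsection{Main results}

Outside the unit polydisc, $I^X[\phi](y)$ means the analytic continuation in
$y$, with $\phi$ fixed. Removable singularities of the resulting expressions,
as functions of $p,q,t$ and the external variables, are always filled in.
The continuation is constructed in Section~\ref{seccont}. In type A it is the
definition of the deformed contour given in \cite[Section~5.1]{SW}. In type C
it equals the contour integral of \cite[Conjecture~5.1]{SW}, as we check after
Lemma~\ref{lemC}.

\begin{theorem}[\textbf{(A,A), (A,C) and (C,A) inversion formulas}]\label{thminv}
Let $X\in\{\A,\C\}$ and $\abs{pq}<\abs{t}^{h_X}<1$. Let $f\in H_r^X$ for some
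$r>1/\abs{t}$. Then for all $x\in\D^X_{1/\abs{t}}$,
\begin{align}
M_tM_{1/t}f(x)&=f(x) &&(X=\A),\label{AA}\\
\cP_t\cQ_{1/t}f(x)&=f(x) &&(X=\A),\label{AC}\\
\cQ_t\cP_{1/t}f(x)&=f(x) &&(X=\C).\label{CA}
\end{align}
In each case the outer transform is an ordinary integral over the torus.
\end{theorem}

Written out, \eqref{CA} is the identity
\begin{equation*}
\int_{\T^\A}\biggl(\int
\frac{\prod_{i=1}^n\prod_{j=1}^{N}\Gamma(tx_i^\pm/w_j,t^{-1}z_i^\pm w_j)}
{\prod_{1\leq i<j\leq N}\Gamma(t^{-2}w_iw_j,t^2/w_iw_j)}
f(z)\,\dd\omega^\C(z)\biggr)\dd\omega^\A(w)=f(x),
\end{equation*}
with the inner integral analytically continued. This is the conjecture of
Spiridonov and Warnaar, since \eqref{old} implies $\abs{pq}<\abs{t}^2$.
Formula \eqref{AA}, after $w\to w^{-1}$, and formula \eqref{AC} are their two
theorems, in a larger range and without their condition
$\abs{x_1},\dots,\abs{x_n}>1$. The removal of that condition is by itself only
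an analytic continuation in $x$.

We derive Theorem~\ref{thminv} from a more symmetric statement, which allows
any order of composition and also describes the images.

\begin{theorem}\label{thmbij}
Let $(F,F',X,Y)$ be one of
\begin{equation}\label{list}
(M,M,\A,\A),\qquad (Q,P,\A,\C),\qquad (P,Q,\C,\A).
\end{equation}
If $1<r<R_X$, $1<s<R_Y$ and $\abs{t}=r/s$, then $F_t$ is a bijection from
$H_r^X$ onto $H_s^Y$, and its inverse is $F'_{1/t}$.
\end{theorem}

\subsection{Consequences of Theorem~\ref{thmbij}}

\begin{proof}[Proof of Theorem~\ref{thminv}]
Since $1/\abs{t}<R_X$, we can decrease $r$ until $r<R_X$ and
$1<r\abs{t}<R_\A$. Theorem~\ref{thmbij}, with $1/t$ for $t$ and $s=r\abs{t}$,
gives \eqref{AA} at once.

For $z\in\D_r^\A$ and $i\neq j$ we have
$\abs{t^2z_iz_j}\geq\abs{t}^2r^{1-n}>r^{-N}>\abs{pq}$. So in \eqref{AC} the
function $f/\gamma_t$ lies in $H_r^\A$, and
$\cP_t\cQ_{1/t}f=\gamma_tP_tQ_{1/t}(f/\gamma_t)=f$.

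In \eqref{CA} we have
$\Theta_t(w)\cP_{1/t}f(w)=P_{1/t}f(w)/\gamma_t(w^{-1})$, which is holomorphic
near $\T^\A$. Hence $\cQ_t\cP_{1/t}f=Q_tP_{1/t}f=f$.

For $x\in\D^X_{1/\abs{t}}$ the arguments $y_i$ of each outer integral lie in
the unit disc, so that integral needs no continuation.
\end{proof}

Suppose now that $p,q$ are real or complex conjugate. Then
$\overline{\Gamma(z)}=\Gamma(\bar z)$, and $\omega^X$ is a positive measure.
Let $L^2_X$ be the space of invariant functions in $L^2(\T^X,\omega^X)$.

\begin{theorem}[\textbf{Plancherel theorem}]
For such $p,q$ and for $\abs{t}=1$, the transform $M_t$ extends to a unitary
operator on $L^2_\A$. The transform $P_t$ extends to a unitary operator from
$L^2_\C$ onto $L^2_\A$, with inverse $Q_{1/t}$.
\end{theorem}

\begin{proof}
Take $(F,F',X,Y)$ from \eqref{list}, $1<r<R_\A$, $f\in H_r^X$ and $g\in H_r^Y$.
For $\abs{t}$ slightly less than one, the complex conjugate of the kernel of
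$F_t$ is the kernel of $F'_{\bar t}$. By Fubini's theorem,
$\langle F_tf,g\rangle=\langle f,F'_{\bar t}\,g\rangle$.
Both sides are holomorphic in $t$ near the unit circle, by
Proposition~\ref{propmap} below, so the equality holds for $\abs{t}=1$.
Taking $g=F_tf$ and using $\bar t=1/t$ gives $\|F_tf\|=\|f\|$.
Finally, $F_t$ maps $H_r^X$ onto $H_r^Y$, and these spaces are dense because
they contain all invariant Laurent polynomials.
\end{proof}

\subsection{Analytic continuation}\label{seccont}

In this section $p$ and $q$ are variables. The function $\phi$ may depend
holomorphically on them and on further parameters, and ``holomorphic'' means
jointly holomorphic. This lets us ignore multiplicative relations between
$p$ and $q$, since singularities in codimension two are removable.

We start with a Cauchy formula for $\D_r^\A$.

\begin{lemma}\label{lemCauchy}
Let $\psi$ be holomorphic on $\D_r^\A$. There is a function $\tilde\psi$,
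holomorphic on the polydisc $\abs{a_1},\dots,\abs{a_N}<r$ and equal to $\psi$
on $\D_r^\A$, such that for $\abs{a_j}<1$,
\begin{equation*}
\int_{\T^\A}\frac{\psi(z)\,\dd^*z}{\prod_{j=1}^N(1-a_j/z_j)}
=\frac{\tilde\psi(a)}{1-a_1\cdots a_N}.
\end{equation*}
\end{lemma}

\begin{proof}
As $z_1\cdots z_N=1$, the Laurent series of $\psi$ can be written uniquely as
$\sum\psi_\alpha z^\alpha$, summed over $\alpha\in\Z^N$ with
$\min_j\alpha_j=0$. Let $1<\rho<r$. If $\alpha_k=0$, Cauchy's estimate on the
torus $\abs{z_j}=\rho$ $(j\neq k)$ gives
$\abs{\psi_\alpha}\leq c_\rho\,\rho^{-\alpha_1-\dots-\alpha_N}$, locally
uniformly in any parameters. So $\tilde\psi(a)=\sum\psi_\alpha a^\alpha$
converges on the polydisc. Now expand the denominator of the integrand in
monomials $a^\beta z^{-\beta}$. The term $z^\alpha$ pairs precisely with
$\beta=\alpha+(\ell,\dots,\ell)$, $\ell\geq0$, which gives the formula.
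\end{proof}

\begin{lemma}\label{lemA}
Let $\phi$ be holomorphic on $\D_r^\A$.

\textup{(i)} $I^\A[\phi](y)$ continues holomorphically to $0<\abs{y_i}<r$, away
from the hypersurfaces $y_{i_1}\cdots y_{i_N}p^\mu q^\nu=1$, where the indices
may repeat.

\textup{(ii)} If $r<R_\A$, then
$\prod_{i_1<\dots<i_N}(y_{i_1}\cdots y_{i_N};p,q)_\infty\,I^\A[\phi](y)$ is
holomorphic for $0<\abs{y_i}<r$.

\textup{(iii)} Let $r<R_\A$, and let $\phi$ depend on $t$ in such a way that it
vanishes whenever $z_iz_j=t^2p^\mu q^\nu$ with $i\neq j$ and $\mu\nu=0$. Then
$I^\A[\phi](tw^\pm)$ is holomorphic for $0<\abs{tw_i^{\pm1}}<r$.
\end{lemma}

\begin{proof}
Restrict to $\abs{p},\abs{q}<\delta$ for some $\delta<1$, and choose $L\geq1$
with $\delta^Lr^N<1$. Let $b_1,\dots,b_K$ be the monomials $y_ip^\mu q^\nu$
with $\mu,\nu<L$. All other such monomials have modulus less than $r^{-n}$,
whereas $\abs{z_j}>r^{-n}$ on $\D_r^\A$. Hence the product over $j$ in
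\begin{equation}\label{psi}
\psi(z)=\phi(z)\Delta^\A(z)\prod_{j=1}^N
\biggl(\prod_{i=1}^m\Gamma(y_i/z_j)\prod_{k=1}^K(1-b_k/z_j)\biggr)
\end{equation}
is holomorphic for $z\in\D_r^\A$ and $0<\abs{y_i}<r$. In each variable $z_j$
we insert the partial fraction expansion
\begin{equation*}
\prod_{k=1}^K\frac{1}{1-b_k/z}=\sum_{k=1}^K\frac{c_k}{1-b_k/z},\qquad
c_k=\prod_{l\neq k}\frac{b_k}{b_k-b_l}.
\end{equation*}
Lemma~\ref{lemCauchy} then gives the finite formula
\begin{equation}\label{finite}
I^\A[\phi](y)=\sum_{\bk}c_{k_1}\cdots c_{k_N}\frac{\tilde\psi(b_\bk)}{1-B_\bk}.
\end{equation}
Here $\bk$ runs over $\{1,\dots,K\}^N$, $b_\bk=(b_{k_1},\dots,b_{k_N})$ and
$B_\bk=b_{k_1}\cdots b_{k_N}$. The right side is meromorphic for
$0<\abs{y_i}<r$.

Let $Z$ be the union of the hypersurfaces $B_\bk=1$, and let $\Sigma$ be the
set where two of the $b_k$ coincide. Off $Z$, the sum \eqref{finite} equals
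\begin{equation*}
\frac{1}{(2\pi\im)^N}\oint\cdots\oint\frac{\tilde\psi(a)}{1-a_1\cdots a_N}
\prod_{j=1}^N\frac{a_j^{K-1}\,\dd a_j}{\prod_k(a_j-b_k)},
\end{equation*}
where each contour consists of small circles around the distinct values of the
$b_k$. This is holomorphic also on $\Sigma\setminus Z$, which proves (i).

The scaling $y\to\la y$ preserves $\Sigma$ and multiplies $B_\bk$ by $\la^N$.
So $1-B_\bk$ has only simple zeros, and $Z\cap\Sigma$ has codimension at least
two. The same holds on the family $y=tw^\pm$, by scaling $t$. It therefore
suffices to prove (ii) and (iii) off $\Sigma$, and there we can treat
\eqref{finite} term by term.

Let $r<R_\A$ and suppose $B_\bk=1$. Then $b_\bk\in\D_r^\A$, so that
$\tilde\psi(b_\bk)=\psi(b_\bk)$. Write
$b_{k_j}=y_{i_j}p^{\mu_j}q^{\nu_j}$. Since $r^N\abs{pq}<1$, either all $\mu_j$
vanish or all $\nu_j$ vanish. If two of the indices $i_j$ agree, the ratio of
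the corresponding coordinates lies in $p^\Z\cup q^\Z$. Then
$\Delta^\A(b_\bk)=0$, and the term has no pole. If the $i_j$ are distinct, the
simple zero of $1-B_\bk$ is cancelled by the prefactor in (ii). In case (iii),
any $n+1$ distinct entries of the list $tw^\pm$ contain a pair $tw_i,t/w_i$.
Then $\phi(b_\bk)=0$, and again there is no pole.
\end{proof}

\begin{lemma}\label{lemC}
Let $\phi$ be holomorphic on $\D_r^\C$.

\textup{(i)} $I^\C[\phi](y)$ continues holomorphically to $0<\abs{y_i}<r$, away
from the hypersurfaces $y_iy_jp^\mu q^\nu=1$, $i\leq j$.

\textup{(ii)} If $r<R_\C$, then
$\prod_{i<j}(y_iy_j;p,q)_\infty\,I^\C[\phi](y)$ is holomorphic for
$0<\abs{y_i}<r$.
\end{lemma}

\begin{proof}
In each variable $z_a$ the integrand has poles only at the ``inner'' points
$y_ip^\mu q^\nu$ and at their reciprocals, the ``outer'' points. Off the listed
hypersurfaces these two sets are disjoint. We can then choose a cycle $C$ in
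the annulus $1/r<\abs{z}<r$ with winding number one about $0$ and about every
inner point, and zero about every outer point. The integral over $C^n$ does not
depend on the choice of $C$, and it is holomorphic in the parameters. This
proves (i).

If $r<R_\C$, only hypersurfaces with $\mu\nu=0$ occur. By symmetry, consider
$y_iy_jp^\ell=1$ with $\ell\geq0$. We may work near a point which lies on no
other listed hypersurface, and at which $pq\neq0$ and the inner points in the
annulus are distinct. By the scaling argument of Lemma~\ref{lemA}, the
excluded points form a set of codimension at least two.

The inner points that collide with outer points are those of the two families
$\{y_ip^\mu\}$ and $\{y_jp^\mu\}$, $0\leq\mu\leq\ell$. Write $C$ as a cycle
$C'$ with winding number zero about them, plus small circles around them. The
cycle $C'$ is not pinched. The integral becomes a sum of terms in which some
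variables are replaced by residues and the others are integrated over $C'$.
Each residue produces at most a simple pole on the hypersurface, from a factor
$\Gamma(y_iy_jp^\mu)$.

A term with two residues from the same family vanishes identically, because
$\Delta^\C=0$ when $z_a/z_b\in p^\Z$. If $i\neq j$, a term with one residue
from each family contains the factor $\theta(z_az_b;p)$ of $\Delta^\C$, which
vanishes on the hypersurface. So the pole is at most simple, and
$(y_iy_j;p,q)_\infty$ cancels it. If $i=j$ there is only one family. The pole
of a single residue is then cancelled by the factor $\theta(z_a^2;p)$ of
$\Delta^\C$.
\end{proof}

In \cite[Conjecture~5.1]{SW} one has $y=w/t$ with $w\in\T^\A$. The contour is a
Jordan curve $C_w=C_w^{-1}$ in the annulus
$\abs{t}-\epsilon<\abs{z}<1/\abs{t}+\epsilon$, which encloses the points
$w_j/t$ and excludes their reciprocals. Under \eqref{old} all other inner
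points have modulus less than $\abs{t}-\epsilon$, for small $\epsilon$. So
$C_w$ is a cycle of the kind just used, and the two definitions of the inner
integral agree.

\begin{proposition}\label{propmap}
Take $(F,F',X,Y)$ from \eqref{list}. Let $1<r<R_X$, and suppose that
$s=r/\abs{t}$ satisfies $1<s<R_Y$. If $f\in H_r^X$, then $F_tf\in H_s^Y$.
Moreover $F_tf(x)$ is jointly holomorphic in $x,p,q,t$ and in any parameters of
$f$.
\end{proposition}

\begin{proof}
For $M_t$ use Lemma~\ref{lemA}(ii). The remaining factor
$1/(pq/t^N;p,q)_\infty$ is holomorphic because $\abs{t}^N>s^{-N}>\abs{pq}$.

For $P_t$ use Lemma~\ref{lemC}(ii). The remaining factors
$1/(pq/t^2x_ix_j;p,q)_\infty$ are holomorphic because
$\abs{t^2x_ix_j}\geq\abs{t}^2s^{1-n}>s^{-N}>\abs{pq}$ on $\D_s^\A$.

For $Q_t$ note that $\abs{t^2/z_iz_j}>s^{-2}>\abs{pq}$ on $\D_r^\A$. So
$f(z)/\gamma_t(z^{-1})$ is holomorphic there, and it has the zeros required in
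Lemma~\ref{lemA}(iii).

The invariance of $F_tf$ is inherited from the symmetry of $I^X$ in the $y_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmbij}}

The list \eqref{list} is closed under the interchange of $(F,X)$ and $(F',Y)$.
So it is enough to prove, in each of the three cases, that
\begin{equation}\label{goal}
F'_{1/t}F_tf=f,\qquad f\in H_r^X.
\end{equation}
Fix $r$ and $f$, and let
\begin{equation*}
W=\{(p,q,t):\ r<R_X,\ 1<r/\abs{t}<R_Y\}.
\end{equation*}
This open set is connected, since we can shrink $p$ and $q$ to zero and then
move $t$ in the punctured disc $0<\abs{t}<r$. Applying
Proposition~\ref{propmap} twice, the second time with a radius slightly below
$r/\abs{t}$, shows that the left side of \eqref{goal} is holomorphic on
$W\times\D_r^X$. It thus suffices to prove \eqref{goal} on $\T^X$, for
$(p,q,t)$ in some nonempty open subset of $W$.

\begin{lemma}\label{lemone}
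If $\max\{\abs{p},\abs{q}\}<r^{-N}$ and $f\in H_r^\A$, then $M_1f=f$.
\end{lemma}

\begin{proof}
We can take $L=1$ in \eqref{finite}, so that $b_k=tx_k$. Let $x\in\T^\A$ be
generic and let $t\to1$. The prefactor $1/\Gamma(t^N)$ kills every term except
the $N!$ equal terms in which $\bk$ is a permutation. By \eqref{res},
\begin{equation*}
M_1f(x)=N!\,(p;p)_\infty(q;q)_\infty\,\psi(x)\prod_{i\neq j}\frac{1}{1-x_i/x_j}.
\end{equation*}
By \eqref{psi} and \eqref{res}, at $y=x$ we have
\begin{equation*}
\psi(x)=\frac{f(x)\Delta^\A(x)}{(p;p)_\infty^N(q;q)_\infty^N}
\prod_{i\neq j}(1-x_i/x_j)\Gamma(x_i/x_j).
\end{equation*}
Inserting the definition of $\Delta^\A$ gives $M_1f(x)=f(x)$.
\end{proof}

\begin{proposition}\label{proptwo}
Equation \eqref{goal} holds for $F=M$ and for $F=Q$.
\end{proposition}

\begin{proof}
Choose $\rho>1$ with $\rho^2<r$, and let $u,v$ range over the annulus
$1/\rho<\abs{u},\abs{v}<\rho$. Let $p,q$ be small and nonzero, and put $a=p$
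and $b=q(uv)^{-N}$, so that $(uv)^Nab=pq$.

Assume first that $\abs{u},\abs{v}<1$ and $x\in\T^\A$. We claim the
star--triangle relations
\begin{align}
M_u(d\cdot M_vf)(x)&=d_1(x)\,M_{uv}(d_2f)(x),\label{STA}\\
P_u(e\cdot Q_vf)(x)&=e_1(x)\,M_{uv}(e_2f)(x),\label{STC}
\end{align}
where
\begin{align*}
d(w)&=\prod_{j=1}^N\Gamma(a/w_j,bw_j), &
e(w)&=\prod_{j=1}^n\Gamma(aw_j^\pm,bw_j^\pm),\\
d_1(x)&=\prod_{j=1}^N\Gamma(u^na/x_j,ubx_j), &
e_1(x)&=\prod_{j=1}^N\Gamma(uax_j,ubx_j),\\
d_2(z)&=\prod_{j=1}^N\Gamma(v^nbz_j,va/z_j), &
e_2(z)&=\prod_{j=1}^N\Gamma(va/z_j,vb/z_j).
\end{align*}
Indeed, all integrals are over tori, so we may integrate over the intermediate
variable $w$ first. For \eqref{STA} use \eqref{Abeta} with
\begin{equation*}
(t_i)=(ux_1,\dots,ux_N,a),\qquad (s_i)=(v/z_1,\dots,v/z_N,b).
\end{equation*}
For \eqref{STC} use \eqref{Cbeta} with all $2n+4$ of these parameters. The
factors $\Gamma(u^N,v^N)$ in the first case, and $\gamma_u(x)\gamma_v(z^{-1})$
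in the second, cancel the normalizations of the operators. The factor
$\Gamma(ab)=1/\Gamma(u^Nv^N)$ is the normalization of $M_{uv}$.

For small $p,q$, all six multipliers are invariant and holomorphic on the
domains of radius $r$, since the arguments of their gamma functions are small.
We may also assume $R_\A>r\rho^2$. By Proposition~\ref{propmap}, both sides of
\eqref{STA} and \eqref{STC} are then holomorphic for all $u,v$ in the annulus.
So both identities hold at $v=t$, $u=1/t$. There $ab=pq$, and \eqref{refl}
gives
\begin{equation*}
d=e=1,\qquad d_1d_2=e_1e_2=1.
\end{equation*}
By Lemma~\ref{lemone} the two identities reduce to $M_{1/t}M_tf=f$ and
$P_{1/t}Q_tf=f$. This covers an open subset of $W$.
\end{proof}

The case $F=P$ is the one that contains the conjecture. It cannot be treated
in the same way, because the intermediate integral is then not one of the beta
integrals \eqref{Abeta}, \eqref{Cbeta}. We deduce it from the case $F=Q$.

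Let $f\in H_r^\C$, and fix $t$ with $0<\abs{t}<1$. By
Proposition~\ref{propmap},
\begin{equation*}
g=Q_{1/t}P_tf-f
\end{equation*}
lies in $H_r^\C$ and is holomorphic in $(p,q)$ near $(0,0)$. Applying
Proposition~\ref{proptwo} to the function $P_tf\in H^\A_{r/\abs{t}}$, we get
\begin{equation*}
P_tg=P_tQ_{1/t}(P_tf)-P_tf=0.
\end{equation*}
Expand $g=\sum g_{\mu\nu}p^\mu q^\nu$. If $g$ is not identically zero, choose
a nonzero coefficient $g_{\mu\nu}$ with $\mu+\nu$ minimal. Since $\abs{t}<1$,
the operator $P_t$ is an ordinary integral, whose kernel and density are
holomorphic in $(p,q)$ uniformly on $\T^\A\times\T^\C$. The coefficient of
$p^\mu q^\nu$ in $P_tg$ is therefore the image of $g_{\mu\nu}$ under the
operator $P_t$ at $p=q=0$. By Lemma~\ref{lemzero} this image is nonzero, a
contradiction.

Thus $g=0$ near $p=q=0$, and hence on the connected slice of $W$ at this value
of $t$. So \eqref{goal} holds on the part of $W$ where $\abs{t}<1$, and the
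proof of Theorem~\ref{thmbij} is complete. \qed

\section{Inversion formulas. II. Beyond the optimal range}

\subsection{Main results}

We now let $0<\abs{t}<1$ be arbitrary. As functions of $x$, the outer
integrals in \eqref{AA}, \eqref{AC} and \eqref{CA} have the respective forms
\begin{equation}\label{outer}
I^\A[g](tx),\qquad I^\C[g](tx),\qquad I^\A[g](tx^\pm),
\end{equation}
with $x\in\D^X_{1/\abs{t}}$ and $X=\A,\A,\C$. The next theorem shows that the
bound in Theorem~\ref{thminv} cannot be improved, however the inner integral
is interpreted.

\begin{theorem}[\textbf{Optimality}]\label{thmopt}
Consider any one of the three integrals \eqref{outer}.

\textup{(i)} If $\abs{t}^{h_X}<\abs{pq}$, there is no integrable function $g$
for which it equals the constant $1$ on $\D^X_{1/\abs{t}}$.

\textup{(ii)} If $\abs{t}^{h_X}=\abs{pq}$, there is an invariant Laurent
polynomial which it does not equal for any $g$ holomorphic near the torus.
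\end{theorem}

The outer transforms thus cease to be surjective at the threshold. They do,
however, keep their left inverses.

\begin{theorem}\label{thmleft}
Let $0<\abs{t}<1$ and $\abs{t}^{h_X}\neq\abs{p^\mu q^\nu}$ for all $\mu,\nu$.
Let $g$ be invariant and holomorphic near the torus of the outer integration.
Then on that torus
\begin{equation*}
M_{1/t}M_tg=g,\qquad \cQ_{1/t}\cP_tg=g,\qquad \cP_{1/t}\cQ_tg=g,
\end{equation*}
where $X=\A,\A,\C$, respectively.
\end{theorem}

For such $t$, parts (i) of Lemmas~\ref{lemA} and \ref{lemC} show that the inner
integrals in Theorem~\ref{thminv} are still holomorphic near the torus. Hence
an inversion formula holds for a given $f$ if and only if $f$ is the outer
transform of an invariant function holomorphic near the torus. Relation
\eqref{glue} below is a necessary condition for this. We have not obtained an
explicit necessary and sufficient condition.

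\subsection{Proof of Theorem~\ref{thmopt}}

Apply \eqref{four} to the kernels, and recall that $z_1\cdots z_N=1$ in
type~A. For both $I=I^\A[g]$ and $I=I^\C[g]$ this gives
\begin{equation}\label{glue}
I(pqv,v,y_3,\dots)=(-v)^{-k}I(pv,qv,y_3,\dots),\qquad 0<\abs{v},\abs{y_j}<1,
\end{equation}
with $k=N$ and $k=2n$, respectively. (Compare the eigenfunction identities for
a rank one integral operator in \cite{Ru15}.) Choose $u$ with $u^{h_X}=1/pq$,
so that $\abs{u}=R_X$, and put
\begin{align*}
x&=(pqu,u,u,\dots,u),& x'&=(pu,qu,u,\dots,u) &&\text{if }X=\A,\\
x&=(u,1,\dots,1),& x'&=(pu,1,\dots,1) &&\text{if }X=\C.
\end{align*}
In the second line $1/u=pqu$ and $1/pu=qu$.

In case (i) both points lie in $\D^X_{1/\abs{t}}$. By \eqref{glue} with $v=tu$,
any function $f$ of the form \eqref{outer} satisfies
\begin{equation}\label{rel}
f(x)=(-tu)^{-k}f(x').
\end{equation}
As $\abs{tu}<1$, this rules out $f=1$.

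In case (ii) we have $\abs{tu}=1$, and both points lie in the closure of
$\D^X_{1/\abs{t}}$. If $g$ is holomorphic near the torus, we claim that $I$ is
holomorphic at the two corresponding values of $y$. We use parts (ii) of
Lemmas~\ref{lemA} and \ref{lemC}, with $r$ close to $1$. For the first and
third integrals in \eqref{outer}, all $\abs{y_i}\leq1$ and every product of $N$
distinct entries of $y$ has modulus less than one, so the claim holds. For the
second we need $y_iy_j\neq1$ for $i<j$. To arrange this, take instead
$x=(pqu,u,x_3,\dots,x_N)$ and $x'=(pu,qu,x_3,\dots,x_N)$, with
$\abs{u}=\abs{x_j}=R_\A$ and with generic phases subject to
$pqu^2x_3\cdots x_N=1$.

By continuity, \eqref{rel} holds for every Laurent polynomial $f$ of the form
\eqref{outer}. But the moduli of the coordinates show that $x$ and $x'$ lie in
different orbits of the Weyl group. So there is an invariant Laurent
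polynomial with $f(x)=1$ and $f(x')=0$. \qed

\subsection{Proof of Theorem~\ref{thmleft}}

Choose $\rho>1$ such that $g\in H_\rho$ and $\rho^N\max\{\abs{p},\abs{q}\}<1$;
we omit the type labels. The three functions
\begin{equation*}
I^\A[g](tx),\qquad \Theta_{1/t}(x)\,\cP_tg(x),\qquad \cQ_tg(x)
\end{equation*}
are holomorphic for $0<\abs{t}<1$ and $x\in\D_{\rho/\abs{t}}$. For the first
this is Lemma~\ref{lemA}(ii), and for the third it is Lemma~\ref{lemA}(iii).
For the second, Lemma~\ref{lemC}(ii) leaves only simple poles at
$t^2x_ix_j=1$, where $\Theta_{1/t}$ vanishes.

Now apply part (i) of Lemma~\ref{lemA} or \ref{lemC} to these functions. It
shows that each left side in the theorem is holomorphic in $(t,w)$, for
$0<\abs{t}<1$ and $w\in\D_\rho$, away from hypersurfaces of the form
$t^{h_X}=p^\mu q^\nu w^\beta$ with $w^\beta$ a Laurent monomial. These include
the poles of the factor $1/\Gamma(t^N,t^{-N})$ in the first case. The
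complement of the hypersurfaces is connected.

For $\abs{t}$ close to $1$ the three identities follow from
Theorem~\ref{thmbij}, because
\begin{equation*}
\cQ_{1/t}\cP_tg=Q_{1/t}P_tg,\qquad
\cP_{1/t}\cQ_tg=\gamma_{1/t}P_{1/t}Q_t(g/\gamma_{1/t}).
\end{equation*}
In the last expression $g/\gamma_{1/t}\in H_\rho^\A$, as
$\abs{t^{-2}z_iz_j}>\rho^{1-n}>\abs{pq}$ on $\D_\rho^\A$. The identities
therefore hold on the whole complement. By the hypothesis on $\abs{t}$, it
contains $(t,w)$ for every $w$ on the torus. \qed

\end{document}
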